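\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ez}[2]{E_{#1,#2}T^*_Z}

\title[Non-ampleness of invariant jet differentials]{An elementary proof of the non-ampleness of invariant jet differentials on complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Invariant jet differentials, ample and nef vector bundles, complete intersections, polar curves, Diverio--Trapani conjecture}

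\begin{document}

\begin{abstract}
Let $Z\subset\PP^N$ be a smooth complete intersection of codimension $c$. Diverio has proved that the bundle $E_{3,5q}T^*_Z$ of invariant jet differentials is not ample if $3c<N$, and that $E_{4,m}T^*_Z$ is not ample if $4c<N$, $m\ge7$ and $m\equiv0,1,2\pmod 7$. His proof relies on the generators of the invariant algebras computed by Rousseau and Merker and on the Br\"uckmann--Rackwitz vanishing theorem.

We give a short proof from the definitions. Invariance under the single reparametrisation $t\mapsto t-t^2$ replaces the generators, and restriction to a polar curve replaces the vanishing theorem. The argument shows that these bundles are not even nef, and it works in every order $k\ge2$.
\end{abstract}

\maketitle

\section{Genesis}

In September 2026, Diverio \cite{Div26} gave counterexamples to the conjecture that the bundles of invariant jet differentials of a general complete intersection of high degree are ample. The obstruction is carried by the terms of a jet differential which have maximal degree in the last derivative $f^{(k)}$. To control these terms, \cite{Div26} starts from a full list of generators of the algebra of invariants. Such a list is already hard to obtain for $k=4$, and the argument stops there.

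Very little of the list is actually used. One only needs to know which derivatives can occur in a monomial next to the highest power of $f^{(k)}$. This note grew out of an attempt to answer that question directly, and it turns out that one change of parameter answers it.

\subsection*{Who did what}
According to \cite[\S1]{Div26}, the counterexample for hypersurfaces of $\PP^4$ was found by ChatGPT-6 Astra, on a prompt by G.~Tiozzo. Its extension to complete intersections and to order four, and its interpretation as a principal symbol, are due to Diverio. What is offered here is a simpler proof of these results, together with the extension to higher orders which comes with it.

\section{Statement, conventions, and the conjecture}\label{sec:statement}

After setting up the notation and recalling the conjecture and its background, we state Diverio's theorems and the single statement from which they will all follow. We then separate the borrowed ideas from the new ones.

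\subsection{Conventions}
We work over $\CC$. A vector bundle $E$ on a projective variety $Z$ is \emph{ample}, resp.\ \emph{nef}, if the line bundle $\cO(1)$ on the bundle $\PP(E)$ of rank one quotients is so. Ample bundles are nef. We need only one fact about positivity:
\begin{enumerate}
\item[(N)] if $C\subset Z$ is an integral curve and there is a nonzero morphism from $E|_C$ to a line bundle of negative degree, then $E$ is not nef.
\end{enumerate}
Indeed, on the normalisation $\widetilde C$ the image of the morphism is a line bundle of negative degree. Being a quotient of the pull-back of $E$, it is the pull-back of $\cO(1)$ under a map $\widetilde C\to\PP(E)$.

Let $Z$ be smooth of dimension $n$. In local coordinates centred at a point, we write the $k$-jet of a curve through that point as
\[
f(t)=a_1t+a_2t^2+\dots+a_kt^k \pmod{t^{k+1}},\qquad a_j\in\CC^n .
\]
The fibre of the bundle $\Ez{k}{m}$ of \emph{invariant jet differentials} of order $k$ and weight $m$ \cite[Def.~6.7]{Dem97} is the space of polynomials $P(f)=P(a_1,\dots,a_k)$ such that
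\begin{equation}\label{eq:inv}
P(f\circ\varphi)=\varphi'(0)^mP(f)
\end{equation}
for all invertible germs $\varphi\colon(\CC,0)\to(\CC,0)$. A monomial has \emph{multidegree} $(\alpha_1,\dots,\alpha_k)$ if it has degree $\alpha_j$ in the components of $a_j$, and its \emph{weight} is then $\sum_jj\alpha_j$. Taking $\varphi(t)=\lambda t$ in \eqref{eq:inv} shows that all the monomials of $P$ have weight $m$.

\subsection{The conjecture}
We use the formulation of Deng \cite[Conj.~0.4]{Deng20}.

\begin{conjecture}[{Diverio--Trapani, \cite[\S4]{DT10}}]\label{conj:DT}
If $Z\subset\PP^N$ is a general complete intersection of codimension $c$ and of large enough multidegree, then $\Ez{k}{m}$ is ample for $k\ge N/c-1$ and $m\gg0$.
\end{conjecture}

We call $\kappa=\lceil N/c\rceil-1$ the \emph{threshold order}. It is the first order covered by the conjecture, and the largest integer with $\kappa c<N$.

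\subsection{Perspective: earlier work}
For $k=1$ this is Debarre's conjecture on the cotangent bundle \cite{Deb05}. It was proved by Brotbek--Darondeau \cite{BD18} and by Xie \cite{Xie18}, and its numerical condition is necessary by a theorem of Schneider \cite{Sch92}. Etesse \cite{Ete21} obtained the analogous result for Schur powers. In higher order, there are no nonzero global invariant jet differentials of positive weight for $k<\kappa$ \cite{Div08}, while for $k\ge\kappa$ Deng \cite{Deng20} proved a weaker form of the conjecture, concerning regular jets only.

The only earlier proof of Theorem~\ref{thm:Div} below that we know is that of \cite{Div26}. Its algebraic input consists of Rousseau's generators in order three \cite{Rou06}, of Merker's sixteen bi-invariants in order four and their syzygies \cite{Mer10}, and of a polarisation theorem of Popov. These produce a quotient of $\Ez{k}{m}$ built from Schur powers of $\Omega^1_Z$ with few rows, and the vanishing theorem of Br\"uckmann and Rackwitz \cite{BR90} prevents that quotient from being ample.

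\subsection{Main results}
The following statement gathers the three main theorems of \cite{Div26}.

\begin{theorem}[{\cite[Thms.~2.5--2.7]{Div26}}]\label{thm:Div}
Let $Z\subset\PP^N$ be a smooth complete intersection of $c\ge1$ hypersurfaces.
\begin{enumerate}
\item If $3c<N$, in particular if $Z$ is a hypersurface of $\PP^4$, then $\Ez{3}{5q}$ is not ample for any $q\ge1$.
\item If $4c<N$, in particular if $Z$ is a hypersurface of $\PP^5$, then $\Ez{4}{m}$ is not ample for any $m\ge7$ with $m\equiv0,1,2\pmod7$.
\end{enumerate}
\end{theorem}

In \cite{Div26} the degrees are assumed to be at least $2$, except for hypersurfaces of $\PP^4$. We make no assumption on the degrees, and we prove the following.

\begin{theorem}\label{thm:main}
Let $k\ge2$ and $m\ge1$, and define integers $q,r,s$ by
\begin{equation}\label{eq:qrs}
m=(2k-1)q+r,\qquad 0\le r\le2k-2,\qquad s=\Big\lfloor\frac{2k+r+1}{4}\Big\rfloor .
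\end{equation}
If $Z\subset\PP^N$ is a smooth complete intersection of $c\ge1$ hypersurfaces and $(s+2)c<N$, then $\Ez{k}{m}$ is not nef.
\end{theorem}

For $k=3$ and $r=0$ we have $s=1$, and for $k=4$ and $r\le2$ we have $s=2$. Thus Theorem~\ref{thm:main} contains Theorem~\ref{thm:Div}. It also disproves Conjecture~\ref{conj:DT} at the threshold order for all $(N,c)$ with $3c<N$ (Corollary~\ref{cor:threshold}), which \cite{Div26} does for $3c<N\le5c$.

\subsection{Organisation}
Section~\ref{sec:monomials} proves a linear inequality for the multidegrees of the monomials of an invariant. Section~\ref{sec:symbol} deduces that the principal symbol depends only on an $s$-jet and a tangent vector. Section~\ref{sec:curve} evaluates the symbol along a curve and concludes. Section~\ref{sec:remarks} discusses the scope of the result.

\subsection{What is new and what is not}
The use of the principal symbol comes from \cite{Div26}. So does the condition $(s+2)c<N$ for a symbol depending on $s$ derivatives \cite[Thm.~3.8]{Div26}. The invariant $\Lambda_k$ in Lemma~\ref{lem:nonzero} is classical, see \cite[proof of Thm.~6.8]{Dem97} and \cite[\S5]{Mer10}. Testing positivity on lines, and on the locus where the tangent space passes through a fixed point, is a standard method for cotangent bundles, see \cite{Deb05}. Section~\ref{sec:curve} adapts it to symbols.

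The main new point is the inequality of Proposition~\ref{prop:ineq}, which we have not seen in the literature. None of the results just mentioned is assumed: everything we use is proved below.

\section{The monomials of an invariant jet differential}\label{sec:monomials}

The substitution $t\mapsto t-t^2$ doubles the degree of a polynomial. Modulo $t^{k+1}$, however, it can lower the degree considerably, and we first choose a basis of polynomials in which this is visible. For $1\le j\le k$ put
\[
\delta_j=\begin{cases}2j&\text{if }2j\le k,\\ 2(k-j)+1&\text{if }2j>k.\end{cases}
\]

\begin{lemma}\label{lem:basis}
For $1\le j\le k$ there is a polynomial $e_j$ of degree exactly $j$, with $e_j(0)=0$, such that $e_j(t-t^2)$ is congruent modulo $t^{k+1}$ to a polynomial of degree at most $\delta_j$.
\end{lemma}

\begin{proof}
If $2j\le k$, take $e_j=t^j$. Otherwise let $p=\delta_j+1=2(k-j)+2$, and choose a polynomial $h$ whose $p$-th derivative is
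\[
h^{(p)}(t)=(t-t^2)^{2j-k-1}.
\]
Since $p$ is even, $h(1-t)$ satisfies the same equation. After averaging and subtracting a constant, we may thus assume that $h(1-t)=h(t)$ and $h(0)=0$. Then $h$ is a polynomial in $(t-\frac12)^2$, so that $h(t)=e_j(t-t^2)$ for a polynomial $e_j$ with $e_j(0)=0$. As $\deg h=p+2(2j-k-1)=2j$, we have $\deg e_j=j$. Finally, $h^{(p)}$ is divisible by $t^{2j-k-1}=t^{k+1-p}$, so $h$ has no term $t^l$ with $p\le l\le k$.
\end{proof}

\begin{proposition}\label{prop:ineq}
Let $P$ be an invariant jet differential of order $k$ and weight $m$, in any dimension. The multidegree of every monomial of $P$ satisfies
\begin{equation}\label{eq:ineq}
\sum_{k/2<j\le k}(4j-2k-1)\,\alpha_j\le m .
\end{equation}
\end{proposition}

\begin{proof}
Rescale the $e_j$ to be monic. Let $b_1,\dots,b_k\in\CC^n$ be new variables and set $f(t)=\sum_jb_je_j(t)$. By \eqref{eq:inv} we have two expressions for the same polynomial:
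\[
Q(b_1,\dots,b_k):=P\big(f(t)\big)=P\big(f(t-t^2)\big).
\]
The coefficient of $t^l$ in $f(t)$ is $b_l$ plus a linear combination of the $b_j$ with $j>l$. So, by the first expression, $Q$ is the sum of $P(b_1,\dots,b_k)$ and of monomials of weight $>m$. In particular every monomial of $P$ occurs in $Q$.

For $l\le k$, the coefficient of $t^l$ in $f(t-t^2)$ is a linear combination of the $b_j$ with $\delta_j\ge l$. So, by the second expression, every monomial of $Q$ satisfies $\sum_j\delta_j\alpha_j\ge m$.

For a monomial of $P$, we subtract this inequality from $\sum_j2j\alpha_j=2m$. We get $\sum_j(2j-\delta_j)\alpha_j\le m$, which is \eqref{eq:ineq}.
\end{proof}

\begin{example}[Orders three and four]\label{ex:34}
In the two orders needed for Theorem~\ref{thm:Div}, Lemma~\ref{lem:basis} can be checked by hand. In both cases take $e_1=t$ and $e_2=t^2$.

For $k=3$ we have $\delta=(2,3,1)$. The substitution sends $e_3=t+t^2+2t^3$ to $t$ modulo $t^4$, and \eqref{eq:ineq} reads
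\[
\alpha_2+5\alpha_3\le m .
\]
For $k=4$ we have $\delta=(2,4,3,1)$. Modulo $t^5$, the substitution sends $e_3=3t^2+t^3$ to $3t^2-5t^3$ and $e_4=t+t^2+2t^3+5t^4$ to $t$, and \eqref{eq:ineq} reads
\[
3\alpha_3+7\alpha_4\le m .
\]
These two inequalities account for the congruences in Theorem~\ref{thm:Div}.
\end{example}

\section{The principal symbol}\label{sec:symbol}

We now read off from \eqref{eq:ineq} the shape of the terms of highest degree in $a_k$. From here on $q,r,s$ are as in \eqref{eq:qrs}; note that $1\le s\le k-1$.

\begin{corollary}\label{cor:top}
An invariant $P$ of order $k$ and weight $m$ has degree at most $q$ in $a_k$. Its homogeneous part $P_q$ of degree $q$ in $a_k$ involves only $a_1,\dots,a_s$ and $a_k$.
\end{corollary}

\begin{proof}
All the coefficients in \eqref{eq:ineq} are positive and that of $\alpha_k$ is $2k-1$, so $\alpha_k\le q$. Suppose that $\alpha_k=q$ and that $\alpha_j>0$ for some $j<k$. Then $4j-2k-1\le r$: this follows from \eqref{eq:ineq} if $j>k/2$, and the left-hand side is negative otherwise. Hence $j\le s$.
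\end{proof}

Fix a point of a smooth variety $Z$. At this point, let $P$ be an element of the fibre of $\Ez{k}{m}$, let $\gamma$ be the $s$-jet of a curve in $Z$, and let $\xi$ be a tangent vector. Choose local coordinates and a $k$-jet $f=\sum_ja_jt^j$ extending $\gamma$, and define the \emph{principal symbol}
\[
\sigma(P)(\gamma;\xi):=\text{coefficient of $z^q$ in }P(f+z\,\xi\,t^k).
\]
By Corollary~\ref{cor:top} this equals $P_q(a_1,\dots,a_s;\xi)$, so it is independent of the extension $f$. It is also independent of the coordinates, because a change of coordinates $\phi$ satisfies
\[
\phi(f+z\,\xi\,t^k)\equiv\phi(f)+z\,d\phi_0(\xi)\,t^k\pmod{t^{k+1}} .
\]
Since $P_q$ has degree $q$ in $\xi$ and weight $m-kq$ in $a_1,\dots,a_s$, and since $q+m-kq=kq+r$, we have
\begin{equation}\label{eq:homog}
\sigma(P)\big(\gamma(\lambda t);\lambda\xi\big)=\lambda^{kq+r}\,\sigma(P)(\gamma;\xi)\qquad(\lambda\in\CC^*).
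\end{equation}

\begin{lemma}\label{lem:nonzero}
If $\gamma'(0)$ and $\xi$ are linearly independent, then $\sigma(P)(\gamma;\xi)\neq0$ for some $P$.
\end{lemma}

\begin{proof}
Choose coordinates in which $\gamma=(t,0,\dots,0)$ and $\xi=(0,1,0,\dots,0)$. For a germ of curve $f=(f_1,\dots,f_n)$ put
\[
\Lambda_1=f_2',\qquad \Lambda_{j+1}=f_1'\,\Lambda_j'-(2j-1)\,f_1''\,\Lambda_j .
\]
By induction, $\Lambda_j$ is a polynomial in $f',\dots,f^{(j)}$, and where $f_1'\ne0$ it equals
\[
(f_1')^{2j-1}\,\frac{d^jf_2}{df_1^{\,j}} .
\]
The last factor does not depend on the parametrisation, so the value of $\Lambda_k$ at $t=0$ is an invariant of order $k$ and weight $2k-1$. Then $P=(f_1')^r\Lambda_k^{\,q}$ is an invariant of weight $m$. Its value on the jet $(t,zt^k,0,\dots,0)$ is $(k!\,z)^q$, whence $\sigma(P)(\gamma;\xi)=(k!)^q$.
\end{proof}

\section{Non-nefness on complete intersections}\label{sec:curve}

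It remains to find a curve in $Z$ carrying a family of $s$-jets and a family of tangent vectors. Both will be provided by the lines which join a moving point to two fixed points.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $Z$ contains a line $L$. In dimension one, \eqref{eq:inv} forces an invariant of weight $m$ to be a multiple of $(f')^m$. Restriction to jets of curves in $L$ therefore gives a morphism
\[
\Ez{k}{m}|_L\longrightarrow K_L^{\otimes m}=\cO_L(-2m).
\]
It is nonzero on $(f_1')^m$ if the first local coordinate restricts to a coordinate on $L$, and (N) applies. We may thus assume that $Z$ contains no line.

\emph{Step 1: the curve.}
Let $F_1,\dots,F_c$ be the equations of $Z$, and fix two distinct points $[v],[w]\in Z$. Consider the following conditions on $x\in\CC^{N+1}$:
\begin{equation}\label{eq:polar}
F_i(x+tv)\equiv0\pmod{t^{s+1}},\qquad F_i(x+tw)\equiv0\pmod{t^2}\qquad(1\le i\le c).
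\end{equation}
The two congruences share the constant term $F_i(x)$, so they amount to $(s+2)c$ homogeneous equations in $x$. None of these is a nonzero constant, because the only coefficients of degree zero in $x$ are $F_i(v)=0$ and $F_i(w)=0$. Since $(s+2)c<N$, their zero locus in $\PP^N$ has positive dimension. It therefore contains an integral curve $C$, which lies in $Z$.

\emph{Step 2: the morphism.}
Let $x\ne0$ be a vector with $[x]\in C$. Near $[x]$, the dehomogenised $F_i$ are part of a system of coordinates on $\PP^N$. So \eqref{eq:polar} says that the $s$-jet $\gamma_x$ of $t\mapsto[x+tv]$ is the $s$-jet of a curve in $Z$, and that the derivative $\xi_x$ of $t\mapsto[x+tw]$ at $t=0$ is tangent to $Z$. Both depend holomorphically on $x$.

Replacing $x$ by $\lambda x$ amounts to replacing $t$ by $t/\lambda$ in both curves. By \eqref{eq:homog}, for every local section $P$ of $\Ez{k}{m}|_C$, the function $x\mapsto\sigma(P)(\gamma_x;\xi_x)$ is thus homogeneous of degree $-(kq+r)$. This defines a morphism
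\begin{equation}\label{eq:negative}
\Ez{k}{m}|_C\longrightarrow\cO_{\PP^N}(-kq-r)|_C .
\end{equation}
Its target has negative degree, since $m\ge1$ implies $kq+r\ge1$.

\emph{Step 3: conclusion.}
As $Z$ contains no line, some point $[x]\in C$ lies off the line through $[v]$ and $[w]$. The vectors $x,v,w$ are then linearly independent, and hence so are $\gamma_x'(0)$ and $\xi_x$. By Lemma~\ref{lem:nonzero} the morphism \eqref{eq:negative} is nonzero at $[x]$. By (N), the bundle $\Ez{k}{m}$ is not nef.
\end{proof}

\section{Final remarks}\label{sec:remarks}

We end by comparing the range of Theorem~\ref{thm:main} with that of the conjecture, and by indicating where the method stops.

\begin{corollary}\label{cor:threshold}
Let $Z\subset\PP^N$ be a smooth complete intersection of codimension $c\ge1$ with $3c<N$, so that $\kappa\ge3$. Let $k\ge2$ and $m\ge1$, and let $r$ be the remainder of $m$ modulo $2k-1$. Then $\Ez{k}{m}$ is not nef whenever
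\[
2k+r\le4\kappa-6 .
\]
In particular Conjecture~\ref{conj:DT} fails in every order $k$ with $\kappa\le k\le2\kappa-3$, even if $m$ is required to be sufficiently divisible.
\end{corollary}

\begin{proof}
The condition $(s+2)c<N$ means $s\le\kappa-2$, that is, $2k+r+1<4(\kappa-1)$. For the last assertion take $r=0$.
\end{proof}

\begin{remark}[Orders $k\ge5$]
In \cite[Rem.~9.8]{Div26}, both the bound $\deg_{f^{(k)}}P\le m/(2k-1)$ and the shape of the extremal terms are left open for $k\ge5$ in dimension at least $3$. Corollary~\ref{cor:top} proves the bound. It also shows that, when $2k-1$ divides $m$, the extremal terms involve no derivative of order strictly between $k/2$ and $k$.
\end{remark}

\begin{remark}[Sharpness, and the remaining weights]
Equality holds in \eqref{eq:ineq} for the monomials of $\Lambda_k$ which contain $a_k$. It also holds for the Wronskian $\det(a_1,\dots,a_k)$ in dimension $k$, because $(\delta_1,\dots,\delta_k)$ is a permutation of $(1,\dots,k)$.

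For $q\ge1$, the product of the Wronskian with $\Lambda_k^{\,q-1}$ has weight $5q+1$ if $k=3$ and $7q+3$ if $k=4$, and its symbol involves $a_{k-1}$. At these weights the value $s=k-1$ in \eqref{eq:qrs} cannot be lowered, and the argument says nothing at the threshold order. In particular we do not decide whether $\Ez{\kappa}{m}$ can be ample for some $m$ when $\kappa\ge3$. The isolated case of $\Ez{3}{8}$, which is treated by a separate argument in \cite[Prop.~9.2]{Div26}, is not part of Theorem~\ref{thm:Div} and is not reproved here.
\end{remark}

\end{document}
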